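\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bd}{\blacklozenge}
\newcommand{\bb}{\blacksquare}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\FT}{\mathsf{FT}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Finite models for reflexive modal logics\\ without distributivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classical modal logic becomes undecidable once it has three commuting $\mathsf{S5}$ modalities, or once it has quantifiers. We show that without distributivity there is instead a general decidability theorem. We begin with Holliday's fundamental modal logic, or with modal orthologic, with finitely many modalities satisfying $\Box p\vdash p\vdash\Diamond p$. To this we add any finite set of \emph{existential Sahlqvist} axioms, a class containing all analytic axioms and hence all Scott-Lemmon, commutation, and grammar axioms. We prove that the resulting logic has the finite model property and is decidable, even in a language with a conditional and first-order quantifiers, and even for consequence from finitely many assumptions. Wittgenstein's law may also be added, so the epistemic orthologic of Holliday and Mandelkern is decidable. Undecidability returns if we restore distributivity, drop reflexivity, or allow boxes under diamonds in consequents. The decision problem has no multiply recursive complexity bound.
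\end{abstract}

\section{Introduction}\label{Intro}

In classical modal logic, the shape of an axiom can guarantee completeness, as in Sahlqvist's theorem \cite{Sahlqvist}, but it rarely guarantees decidability. The axioms saying that three $\mathsf{S5}$ modalities commute are as simple as Sahlqvist axioms can be, yet their logic is undecidable \cite{Maddux}. With quantifiers, one modality and two monadic predicates are enough for undecidability \cite{Kripke}. In this paper, we show that for reflexive modalities over a \emph{non-distributive} base, the shape of the axioms does guarantee decidability, with or without quantifiers.

Our starting point is Holliday's \emph{fundamental modal logic} \cite{Holliday2024}. It adds $\Box$ and $\Diamond$ to fundamental logic \cite{Holliday2023}, a common sublogic of intuitionistic logic and orthologic. Holliday proves completeness for the minimal system and names as further tasks a systematic study of additional axioms, a language combining modalities with conditionals, and proof theory. Applications call for such extensions. The epistemic orthologic of \cite{HM}, for instance, has a reflexive $\Box$ together with Wittgenstein's law $\neg p\wedge\Diamond p\vdash\bot$. Reasoning about several agents needs several modalities and axioms relating them, and reasoning from a knowledge base needs assumptions. One would like to know how much can be added before decidability is lost.

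Our main result (Theorem \ref{Main}) is that all of these things can be added at once. Suppose that the modalities are reflexive and that the additional axioms are \emph{existential Sahlqvist} sequents, double negation elimination, or Wittgenstein's law. Then any first-order sequent that does not follow from a given finite set of assumptions has a countermodel with finitely many propositions and finitely many individuals. The language may contain a preconditional in the sense of \cite{Precond} and predicates of any arity, though not function symbols or identity. No termination condition is imposed on the axioms.

The closest earlier results are the following. Aguilera and Byd\v{z}ovsk\'y \cite{AB} prove that non-modal first-order fundamental logic and orthologic are decidable. Greco, Jipsen, Liang, Palmigiano, and Tzimoulis \cite{GJLPT} prove cut elimination for all analytic extensions of propositional lattice-based logics, and the finite model property for those whose structural rules meet additional conditions. Particular systems are decided in \cite{LEALC,Tokuo}. For lattice-based description logic, cyclic assumptions and axioms on the relations are listed as future work in \cite{MW}.

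Our method comes from substructural logic. Blok and van Alten \cite{BvA} used Higman's lemma to embed finite parts of integral residuated structures into finite ones, and Galatos and Jipsen \cite{GJ} showed that such a construction preserves structural rules. We let reflexivity play the role of integrality, and we carry out the construction inside the filter-ideal polarity that underlies canonical extensions \cite{GH} and the representations of \cite{Holliday2024}. Filters supply the adjoints that the language lacks. They also supply witnesses for axioms that are not structural rules, and they let us keep track of free variables.

In \S~\ref{Background}, we define the logics and their algebraic semantics, and in \S~\ref{Axioms}, the axioms to be considered. In \S~\ref{Representation}, we represent any finite part of an algebra inside a finite algebra of sets of filters. We show in \S~\ref{Preservation} that this can be done so as to preserve the axioms and the conditional. Quantifiers are handled in \S~\ref{Decidability}, where we obtain the main theorem. In \S~\ref{Limits}, we show that its hypotheses cannot be dropped and prove a lower bound. We conclude in \S~\ref{Conclusion}.

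\section{Background}\label{Background}

Fix a finite set $I$ of indices. For a word $w=i_1\dots i_m\in I^*$, we write $\Box_w$ for $\Box_{i_1}\dots\Box_{i_m}$ and $\Diamond_w$ for $\Diamond_{i_1}\dots\Diamond_{i_m}$. The empty word is $\lambda$.

\subsection{Algebras}

\begin{definition}\label{Alg}
A \emph{reflexive algebra} is a bounded lattice with unary operations $\neg$, $\Box_i$, $\Diamond_i$ for $i\in I$ such that:
\begin{enumerate}
\item $a\wedge\neg a=0$, and $a\leq\neg b$ implies $b\leq\neg a$;
\item $\Box_i$ preserves $\wedge$ and $1$, $\Diamond_i$ preserves $\vee$ and $0$, and $\Diamond_i\neg a\leq\neg\Box_i a$;
\item $\Box_i a\leq a\leq\Diamond_i a$.
\end{enumerate}
\end{definition}

Conditions (i) and (ii) describe the algebras of fundamental modal logic \cite{Holliday2024}. By (i), $\neg$ is antitone, $a\leq\neg\neg a$, $\neg(a\vee b)=\neg a\wedge\neg b$, $\neg 0=1$, and $\neg 1=0$.

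\begin{definition}[\cite{Holliday2023,Precond}]\label{Pre}
A \emph{preconditional} is a binary operation $\to$ satisfying
\begin{gather*}
1\to a\leq a,\qquad a\wedge b\leq a\to b,\qquad a\to b\leq a\to(a\wedge b),\\
a\to(b\wedge c)\leq a\to b,\qquad a\to((a\wedge b)\to c)\leq(a\wedge b)\to c.
\end{gather*}
On a reflexive algebra, we also require $\neg a=a\to 0$.
\end{definition}

Heyting implication and the Sasaki hook are examples.

\subsection{Logics}

Our first-order language has relation symbols and constants, but no other function symbols and no identity. Formulas are built with $\bot,\top,\wedge,\vee,\neg,\to,\Box_i,\Diamond_i,\forall,\exists$ and identified up to renaming of bound variables.

\begin{definition}\label{Logic}
Let $\Sigma$ be a set of sequents of the propositional modal language. The logic $\FT(\Sigma)$ has the following axioms and rules:
\begin{enumerate}
\item those of bounded lattices: $\varphi\vdash\varphi$, transitivity of $\vdash$, $\bot\vdash\varphi\vdash\top$, and the axioms and rules making $\wedge$ a greatest lower bound and $\vee$ a least upper bound;
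\item from $\varphi\vdash\psi$, infer $\neg\psi\vdash\neg\varphi$, $\Box_i\varphi\vdash\Box_i\psi$, and $\Diamond_i\varphi\vdash\Diamond_i\psi$;
\item $\varphi\vdash\neg\neg\varphi$, $\varphi\wedge\neg\varphi\vdash\bot$, and the sequents expressing Definition \ref{Alg}(ii)--(iii);
\item the sequents expressing Definition \ref{Pre}, and replacement of interderivable formulas on either side of $\to$;
\item $\forall z\varphi\vdash\varphi[t/z]$ and $\varphi[t/z]\vdash\exists z\varphi$; from $\chi\vdash\varphi[d/z]$, infer $\chi\vdash\forall z\varphi$; from $\varphi[d/z]\vdash\chi$, infer $\exists z\varphi\vdash\chi$; in both rules, $d$ is a variable not free in the conclusion;
\item the Barcan axioms $\forall z\Box_i\varphi\vdash\Box_i\forall z\varphi$ and $\Diamond_i\exists z\varphi\vdash\exists z\Diamond_i\varphi$;
\item all substitution instances of members of $\Sigma$.
\end{enumerate}
A sequent is \emph{derivable from} a set $\Gamma$ of sequents if it is derivable when the members of $\Gamma$, with any terms substituted for their free variables, are added as initial sequents.
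\end{definition}

All rules may be applied to the assumptions in $\Gamma$, so this is the global notion of consequence. Our proofs apply equally to the languages without $\to$ or without quantifiers, by omitting the corresponding steps.

A \emph{finite model} consists of a finite reflexive algebra $L$ with a preconditional, a finite nonempty set $D$, an element of $D$ for each constant, and a map $D^r\to L$ for each $r$-ary relation symbol. The quantifiers $\forall$ and $\exists$ are interpreted by meets and joins over $D$. A sequent $\varphi\vdash\psi$ \emph{holds} if the value of $\varphi$ is below that of $\psi$ under every assignment. If $L$ validates $\Sigma$ and all members of $\Gamma$ hold, then so does every sequent derivable from $\Gamma$ in $\FT(\Sigma)$, by induction on derivations.

\section{Axioms}\label{Axioms}

\begin{definition}\label{Sahl}
An \emph{existential} formula is one built from propositional variables, $\bot$, and $\top$ by $\wedge$, $\vee$, and the $\Diamond_i$. Let $\varepsilon$ range over existential formulas and $\delta$ over existential formulas without $\wedge$, and define
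\begin{align*}
\beta&::=p\mid\bot\mid\top\mid\neg\delta\mid\beta\wedge\beta\mid\Box_i\beta,\\
\alpha&::=\beta\mid\alpha\vee\alpha\mid\Diamond_i\alpha,\\
\gamma&::=\varepsilon\mid\neg\alpha\mid\gamma\wedge\gamma\mid\Box_i\gamma.
\end{align*}
An \emph{existential Sahlqvist sequent} is a sequent $\alpha\vdash\gamma$. It is \emph{analytic} if $\gamma$ can be generated with $\delta$ in place of $\varepsilon$.
\end{definition}

These are Sahlqvist inequalities in the sense of Conradie and Palmigiano \cite{CP}. The analytic ones are what the analytic inductive inequalities, those captured by structural rules of display calculi \cite{GMPTZ,GJLPT}, amount to in our non-distributive signature. They include
\[\Diamond_u\Box_v p\vdash\Box_{u'}\Diamond_{v'}p\qquad\mbox{for all }u,v,u',v'\in I^*,\]
and hence transitivity, symmetry, the Euclidean axiom, confluence, commutation, and all grammar axioms $\Diamond_u p\vdash\Diamond_v p$. They also include the axiom $\neg\Diamond_i p\vdash\Box_i\neg p$ studied in \cite[\S~4]{Holliday2024}. A non-analytic example is $\Diamond_1p\vdash\Diamond_2(\Diamond_3p\wedge\Diamond_4p)$.

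We allow two further kinds of axiom, double negation elimination and Wittgenstein's law:
\begin{gather}
\neg\neg p\vdash p,\tag{DN}\\
p\wedge\neg\Box_i p\vdash\bot.\tag{W$_i$}
\end{gather}

\begin{definition}
A set $\Sigma$ is \emph{tame} if it consists of existential Sahlqvist sequents, all but finitely many of which are analytic, possibly together with (DN) and some of the (W$_i$).
\end{definition}

\begin{lemma}\label{Normal}
Over reflexive algebras, every existential Sahlqvist sequent is equivalent to a finite set of sequents of the forms
\[\textnormal{(I)}\quad\Diamond_u\beta\vdash\Box_v\varepsilon\qquad\qquad\textnormal{(II)}\quad\Diamond_u\beta\vdash\Box_v\neg\Diamond_{u'}\beta',\]
where $\beta$ and $\beta'$ are conjunctions of formulas $\Box_wp$ and $\Box_w\neg\delta$. For an analytic sequent, no $\varepsilon$ contains $\wedge$.
\end{lemma}

\begin{proof}
Distribute diamonds over $\vee$ in each $\alpha$, turn negated disjunctions of such formulas into conjunctions, and distribute boxes over $\wedge$. Then split the disjunction on the left and the conjunction on the right. In each $\beta$, write $\neg\top$ for $\bot$ and $\neg\bot$ for $\top$.
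\end{proof}

\section{Representation}\label{Representation}

Throughout \S\S~\ref{Representation}--\ref{Preservation}, $A$ is a reflexive algebra and $B$ is a finite subset of $A$ containing $0$ and $1$.

\subsection{Filters and ideals}

Filters and ideals are nonempty but may be improper. We order filters by \emph{reverse} inclusion, so $F\leq G$ means $F\supseteq G$. They form a lattice in which $F\vee G=F\cap G$, the bottom is $\mathbf 0=A$, and the top is $\mathbf 1=\{1\}$. For a filter $F$ and an ideal $J$, define the filters
\[\Diamond_iF=\{b\mid\Diamond_ia\leq b\mbox{ for some }a\in F\},\qquad\bd_iF=\{a\mid\Box_ia\in F\}\]
and the ideals
\begin{gather*}
\Box_iJ=\{b\mid b\leq\Box_ia\mbox{ for some }a\in J\},\qquad\bb_iJ=\{a\mid\Diamond_ia\in J\},\\
\neg F=\{b\mid b\leq\neg a\mbox{ for some }a\in F\}.
\end{gather*}
We also write $\bd_wF=\{a\mid\Box_wa\in F\}$, which is obtained from $F$ by iterating the $\bd_i$. Since $\Diamond_i$ preserves finite joins in $A$, it preserves finite joins of filters.

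Write $F\Vdash J$ if $F\cap J\neq\varnothing$, and $F\perp G$ if $F\Vdash\neg G$. Thus $F\perp G$ iff $\neg a\in F$ for some $a\in G$. From the definitions and $a\leq\neg\neg a$, we have
\begin{equation}\label{Adj}
\bd_iF\Vdash J\Leftrightarrow F\Vdash\Box_iJ,\qquad\Diamond_iF\Vdash J\Leftrightarrow F\Vdash\bb_iJ,\qquad F\perp G\Leftrightarrow G\perp F.
\end{equation}
Moreover, for any $r\geq0$,
\begin{equation}\label{Join}
\mbox{if $F_1\Vdash J,\dots,F_r\Vdash J$ and $F\leq F_1\vee\dots\vee F_r$, then $F\Vdash J$,}
\end{equation}
since if $a_j\in F_j\cap J$ for each $j$, then $a_1\vee\dots\vee a_r\in F\cap J$.

\begin{definition}
A \emph{weakening} is a monotone operation $t$ on filters such that $t(\mathbf 0)=\mathbf 0$ and $F\leq t(F)$ for all $F$.
\end{definition}

By Definition \ref{Alg}(iii), $\Diamond_i$ and $\bd_i$ are weakenings, while $\Box_iJ\subseteq J$ and $\bb_iJ\subseteq J$.

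\subsection{An algebra of sets of filters}

The construction has two parameters, to be chosen in \S~\ref{Preservation}. One is a finite set $T$ of weakenings containing all $\Diamond_i$ and $\bd_i$. The other is a finite set of filters, called \emph{seeds}, containing the principal filter $\up b$ for each $b\in B$. Define:
\begin{itemize}
\item $X$ is the least set of filters containing the seeds and closed under $T$;
\item $Y$ is the least set of ideals containing $\dn b$ for $b\in B$ and $\neg x$ for $x\in X$ and closed under all $\Box_i$ and $\bb_i$.
\end{itemize}
We call members of $X$ \emph{points}. For $y\in Y$, let $[y]=\{x\in X\mid x\Vdash y\}$. A subset of $X$ is \emph{closed} if it is an intersection of such sets, with $X$ as the empty intersection. Let $c(S)$ be the least closed set including $S$, and let $L$ be the complete lattice of closed sets. By (\ref{Join}), a closed set contains every point that is below a finite join of its members. In particular, it is a downset of $X$, and the bottom of $L$ is $[\dn0]=\{\mathbf 0\}$. For $U\subseteq X$, let
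\begin{gather*}
\Box_iU=\{x\in X\mid\bd_ix\in U\},\qquad\Diamond_iU=c(\{\Diamond_ix\mid x\in U\}),\\
\neg U=\{x\in X\mid x\perp x'\mbox{ for all }x'\in U\}.
\end{gather*}
For $a\in A$, let $e(a)=\{x\in X\mid a\in x\}$.

\begin{proposition}\label{Rep}
$L$ is a reflexive algebra. The restriction of $e$ to $B$ is an order embedding into $L$ that preserves $0$, $1$, $\wedge$, $\vee$, $\neg$, $\Box_i$, and $\Diamond_i$ whenever the arguments and the value lie in $B$.
\end{proposition}

\begin{proof}
Let $\bb_iU=\{x\in X\mid\Diamond_ix\in U\}$. Both $\Box_i$ and $\bb_i$ preserve intersections, and by (\ref{Adj}), $\Box_i[y]=[\Box_iy]$ and $\bb_i[y]=[\bb_iy]$. So they send closed sets to closed sets. For closed $W$, we have $\Diamond_iS\subseteq W$ iff $S\subseteq\bb_iW$. Hence $\Diamond_i$ preserves all joins in $L$, and $\Diamond_ic(S)=\Diamond_iS$.

Next, $\neg S=\bigcap_{x\in S}[\neg x]$ is closed. By the symmetry of $\perp$, $W\subseteq\neg S$ iff $S\subseteq\neg W$, whence also $\neg c(S)=\neg S$. If $x\in U\cap\neg U$, then $x\perp x$, so $x$ contains some $a$ together with $\neg a$, and $x=\mathbf 0$.

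For closed $U$, we have $\Box_iU\subseteq U\subseteq\Diamond_iU$, because $x\leq\bd_ix$, $x\leq\Diamond_ix$, and closed sets are downsets. For $\Diamond_i\neg U\subseteq\neg\Box_iU$, let $x\in\neg U$ and $x'\in\Box_iU$. Then $x\perp\bd_ix'$, so there is an $a$ with $\Box_ia\in x'$ and $\neg a\in x$. Hence $\Diamond_i\neg a\in\Diamond_ix$, so $\neg\Box_ia\in\Diamond_ix$, so $\Diamond_ix\perp x'$.

For $a\in B$, we have $e(a)=[\dn a]=c(\{\up a\})$, since $\up a$ is the greatest member of $e(a)$. It follows that $e$ is an order embedding on $B$. It clearly preserves $0$, $1$, $\wedge$, and $\Box_i$. It preserves $\vee$ because $\up(a\vee b)=\up a\vee\up b$. Finally, $\Diamond_ie(a)=c(\{\Diamond_i\up a\})=c(\{\up\Diamond_ia\})$ and $\neg e(a)=[\neg\up a]=e(\neg a)$. The last equation holds for all $a\in B$, whether or not $\neg a\in B$.
\end{proof}

\subsection{Finiteness}

The sets $X$ and $Y$ are in general infinite. Recall that a quasi-order is a \emph{well quasi-order} if every infinite sequence in it has an infinite ascending subsequence. Finite unions, finite products, and monotone images of well quasi-orders are well quasi-orders. Higman's lemma \cite{Higman} says that the words over a finite alphabet are well quasi-ordered by the subword relation, where $u$ is a subword of $w$ if it is obtained by deleting letters.

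\begin{theorem}\label{Finite}
$L$ is finite.
\end{theorem}

\begin{proof}
Each point is obtained by applying a word over $T$ to a seed. Since weakenings are monotone and satisfy $F\leq t(F)$, inserting a letter into the word can only increase the point. So $(X,\leq)$ is a well quasi-order by Higman's lemma. As $x\leq x'$ implies $\neg x\supseteq\neg x'$, the generators of $Y$ are well quasi-ordered by $\supseteq$. Each member of $Y$ is obtained by applying a word in the $\Box_i$ and $\bb_i$ to a generator, and inserting a letter or shrinking the generator can only shrink the result. So $(Y,\supseteq)$ is a well quasi-order too.

Suppose there are infinitely many sets $c(\{x\})$. Then there are points $x_0\leq x_1\leq\cdots$ whose closures are pairwise distinct and hence strictly increasing. Choose $y_m\in Y$ with $x_m\Vdash y_m$ and $x_{m+1}\nVdash y_m$, and then choose $m<l$ with $y_m\supseteq y_l$. From $x_{m+1}\leq x_l$ and $x_l\Vdash y_l$, we get $x_{m+1}\Vdash y_m$, a contradiction. Thus there are finitely many sets $c(\{x\})$, and every closed set is a join of these.
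\end{proof}

\section{Preservation}\label{Preservation}

We now choose $T$ and the seeds so that $L$ inherits a given tame set of axioms from $A$.

\subsection{Sahlqvist axioms}

The argument is a version of the method of minimal valuations, with filters as values. Let $P$ assign a filter to each propositional variable. An existential formula $\varepsilon$ then has a value $\varepsilon(P)$ in the lattice of filters. Write $f\in P$ if $f$ is a valuation in $A$ with $f(p)\in P(p)$ for all $p$. These valuations are closed under pointwise meet, so induction on $\varepsilon$ gives
\begin{equation}\label{Value}
\varepsilon(P)=\{a\mid\varepsilon(f)\leq a\mbox{ for some }f\in P\}.
\end{equation}
For $\beta$ as in Lemma \ref{Normal} and a filter $F$, let
\[P_{\beta,F}(p)=\bigvee\{\bd_wF\mid\Box_wp\mbox{ is a conjunct of }\beta\}.\]

Consider a sequent $\Diamond_u\beta\vdash\Box_v\varepsilon$ of form (I). For each subformula $\eta$ of $\varepsilon$, the operation $F\mapsto\eta(P_{\beta,F})$ is either constantly $\mathbf 0$, constantly $\mathbf 1$, or a weakening. Indeed, this holds for variables, $\bot$, and $\top$, and it is preserved by $\wedge$, $\vee$, and $\Diamond_i$. If $\varepsilon$ contains $\wedge$, we call the weakenings among these operations the \emph{witnesses} of the sequent. Other sequents of forms (I) and (II) have no witnesses.

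\begin{proposition}\label{SahlPres}
If $A$ validates a sequent of form \textnormal{(I)} or \textnormal{(II)} and $T$ contains its witnesses, then $L$ validates it.
\end{proposition}

\begin{proof}
Let $V$ be a valuation in $L$, extended to formulas. Call $P$ \emph{good} if each $P(p)$ is a finite join of points in $V(p)$. We first observe the following.
\begin{itemize}
\item[(a)] If $P$ is good and $\delta$ is existential without $\wedge$, then $\delta(P)$ is a finite join of points in $V(\delta)$.
\end{itemize}
This is an induction on $\delta$, using that $\mathbf 1\in X$ and that $\Diamond_i$ preserves finite joins of filters.
\begin{itemize}
\item[(b)] If $x\in V(\beta)$, then $P_{\beta,x}$ is good. If in addition $P$ is good and $P_{\beta,x}\leq P$ pointwise, then there is an $f_0\in P$ such that $\beta(f)\in x$ for all $f\in P$ with $f\leq f_0$.
\end{itemize}
The first claim holds because $\bd_wx\in V(p)$ for each conjunct $\Box_wp$. For the second, it suffices to treat each conjunct separately. For a conjunct $\Box_wp$ and any $f\in P$, we have $f(p)\in P(p)\subseteq\bd_wx$, so $\Box_wf(p)\in x$. For a conjunct $\Box_w\neg\delta$, we have $\bd_wx\in\neg V(\delta)$, so $x'\Vdash\neg\bd_wx$ for every $x'\in V(\delta)$. By (a) and (\ref{Join}), $\delta(P)\Vdash\neg\bd_wx$, so $\bd_wx\perp\delta(P)$. By (\ref{Value}), there is an $f_0\in P$ with $\neg\delta(f_0)\in\bd_wx$. Then $\Box_w\neg\delta(f)\in x$ for all $f\leq f_0$. This proves (b).

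Now $V(\Diamond_u\beta)$ is the closure of $\{\Diamond_ux\mid x\in V(\beta)\}$. So fix $x\in V(\beta)$ and let $s=\bd_v\Diamond_ux$. We must show $s\in V(\varepsilon)$ for form (I), and $s\in\neg V(\Diamond_{u'}\beta')$ for form (II).

For form (I), let $P=P_{\beta,x}$ and take $f_0$ as in (b). For every $f\in P$ below $f_0$, we have $\Diamond_u\beta(f)\in\Diamond_ux$. Since $A$ validates the sequent, $\Box_v\varepsilon(f)\in\Diamond_ux$, that is, $\varepsilon(f)\in s$. By (\ref{Value}), $s\leq\varepsilon(P)$. If $\varepsilon$ does not contain $\wedge$, then $s\in V(\varepsilon)$ by (a). If it does, then $\eta(P)$ is a point for every subformula $\eta$ of $\varepsilon$, since $T$ contains the witnesses and $\mathbf 0,\mathbf 1\in X$. An induction shows that $\eta(P)\in V(\eta)$. The cases of variables, $\bot$, and $\vee$ use (\ref{Join}), the case of $\wedge$ uses that closed sets are downsets, and the other cases are immediate. So again $s\in V(\varepsilon)$.

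For form (II), since $\neg c(S)=\neg S$, it suffices to show $s\perp\Diamond_{u'}x'$ for each $x'\in V(\beta')$. The pointwise join $P$ of $P_{\beta,x}$ and $P_{\beta',x'}$ is good. Applying (b) twice, we find an $f\in P$ with $\beta(f)\in x$ and $\beta'(f)\in x'$. Let $a=\Diamond_{u'}\beta'(f)$, so $a\in\Diamond_{u'}x'$. Since $A$ validates the sequent, $\Box_v\neg a\in\Diamond_ux$, so $\neg a\in s$, as required.
\end{proof}

\subsection{Double negation and Wittgenstein's law}

If $A$ validates (DN), then $\neg J=\{\neg a\mid a\in J\}$ is a filter for each ideal $J$, and this map is inverse to $F\mapsto\neg F$. Hence $F\mapsto\neg\Box_i\neg F$ and $F\mapsto\neg\bb_i\neg F$ are weakenings. We call them the witnesses of (DN).

\begin{proposition}\label{DNPres}
If $A$ validates \textnormal{(DN)}, $T$ contains its witnesses, and $B$ is closed under $\neg$, then $L$ validates \textnormal{(DN)}.
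\end{proposition}

\begin{proof}
The set $\{\neg x\mid x\in X\}$ contains $\dn b=\neg\up\neg b$ for $b\in B$ and is closed under $\Box_i$ and $\bb_i$, so it equals $Y$. Thus every closed set has the form $\neg S$, and $\neg\neg\neg S=\neg S$.
\end{proof}

A reflexive algebra validates (W$_i$) iff $\Box_ia=0$ implies $a=0$. For if (W$_i$) holds and $\Box_ia=0$, then $a=a\wedge\neg\Box_ia=0$. Conversely, $b=a\wedge\neg\Box_ia$ always satisfies $\Box_ib\leq\Box_ia\wedge b=0$.

Suppose $A$ validates (W$_i$) for each $i$ in a set $I_0\subseteq I$. For $b\in B$, let
\[b^*=\{a\mid\Box_wb\leq a\mbox{ for some word $w$ over }I_0\}.\]
This is a filter, since $\Box_{ww'}b\leq\Box_wb\wedge\Box_{w'}b$. We have $b^*\leq\up b$ and $\bd_ib^*=b^*$ for $i\in I_0$. If $b\neq0$, then $b^*\neq\mathbf 0$.

\begin{proposition}\label{WPres}
If the seeds are exactly the filters $\up b$ and $b^*$ for $b\in B$, then $L$ validates \textnormal{(W$_i$)} for each $i\in I_0$.
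\end{proposition}

\begin{proof}
A nonzero $U\in L$ contains a point $x\neq\mathbf 0$. Since weakenings fix $\mathbf 0$, the point $x$ is obtained from, and hence lies above, a seed other than $\mathbf 0$. So $b^*\leq x$ for some nonzero $b\in B$. Then $\bd_ib^*=b^*\in U$, so $\Box_iU$ contains $b^*\neq\mathbf 0$.
\end{proof}

\subsection{Conditionals}

The next definition is an algebraic form of the relational clause for $\to$ in \cite{Precond}. Suppose $A$ has a preconditional. Let $E$ be the set of pairs of closed sets of the following three kinds:
\[(X,W)\mbox{ for }W\in L;\qquad(W,\neg W)\mbox{ for }W\in L;\qquad(e(a),e(a\to b))\mbox{ for }a,b,a\to b\in B.\]
For $U,W\in L$, define
\[U\to W=\bigcap\{N\mid(M,N)\in E,\ M\subseteq U,\mbox{ and }U\cap W\subseteq N\}.\]

\begin{proposition}\label{CondPres}
This operation is a preconditional on the reflexive algebra $L$, and $e(a\to b)=e(a)\to e(b)$ whenever $a$, $b$, $a\wedge b$, and $a\to b$ lie in $B$.
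\end{proposition}

\begin{proof}
The first inequality of Definition \ref{Pre} holds because $(X,W)\in E$, and the next three are immediate. For the fifth, let $Z=(U\cap W)\to W'$, and suppose $(M,N)$ contributes to the intersection defining $Z$. Then $M\subseteq U$ and $U\cap Z\subseteq N$, so it also contributes to $U\to Z$. Hence $U\to Z\subseteq Z$.

Since $(U,\neg U)\in E$, we have $U\to0\subseteq\neg U$. For the converse, it suffices that $\neg M\subseteq N$ for all $(M,N)\in E$. This is clear for the first two kinds of pair. For the third, $\neg e(a)=e(\neg a)$ and $\neg a=a\to0\leq a\to b$.

Now let $a,b,a\wedge b,a\to b\in B$. The pair $(e(a),e(a\to b))$ contributes to $e(a)\to e(b)$, so $e(a)\to e(b)\subseteq e(a\to b)$. For the converse, note that in $A$,
\begin{equation}\label{Flat}
\mbox{if $a'\leq a$ and $a\wedge b\leq a'\to b'$, then $a\to b\leq a'\to b'$,}
\end{equation}
since $a\to b\leq a\to(a\wedge b)\leq a\to(a'\to b')\leq a'\to b'$. Let $x\in e(a\to b)$, and let $(M,N)\in E$ satisfy $M\subseteq e(a)$ and $e(a\wedge b)\subseteq N$. We show that $x\in N$.
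\begin{itemize}
\item If $M=X$, then $a=1$, so $a\to b\leq a\wedge b$, and $x\in N$.
\item If $N=\neg M$, let $x'\in M$. Then $a\in x'$ and $\up(a\wedge b)\perp x'$, so there is an $a'\in x'$ with $a'\leq a$ and $a\wedge b\leq\neg a'$. By (\ref{Flat}) with $b'=0$, we have $\neg a'\in x$, so $x\perp x'$.
\item If $(M,N)=(e(a'),e(a'\to b'))$, then the hypotheses of (\ref{Flat}) hold, so $a'\to b'\in x$.\qedhere
\end{itemize}
\end{proof}

Recall that a class of algebras has the \emph{finite embeddability property} if every finite partial subalgebra of a member embeds into a finite member.

\begin{theorem}\label{FEP}
For tame $\Sigma$, the class of reflexive algebras validating $\Sigma$, with or without a preconditional, has the finite embeddability property.
\end{theorem}

\begin{proof}
Given a finite subset of such an algebra $A$, add $0$, $1$, and all binary meets, and then close under $\neg$ if (DN) is in $\Sigma$. Call the result $B$. Put the Sahlqvist sequents in $\Sigma$ into the forms of Lemma \ref{Normal}. Let $T$ consist of the $\Diamond_i$, the $\bd_i$, and all witnesses of the axioms; it is finite because $\Sigma$ is tame. Take the seeds as in Proposition \ref{WPres}, with $I_0$ the set of $i$ for which (W$_i$) is in $\Sigma$. Now apply Proposition \ref{Rep}, Theorem \ref{Finite}, and Propositions \ref{SahlPres}--\ref{CondPres}.
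\end{proof}

\section{Decidability}\label{Decidability}

To handle quantifiers, we use the fact that every member of $X$ or $Y$ is generated from a single element of $B$, so it depends on only a few variables. This is a semantic counterpart of the restriction to two formulas per sequent in the calculi of \cite{AB}.

\begin{theorem}\label{Main}
Let $\Sigma$ be tame and $\Gamma$ a finite set of sequents. If $\varphi\vdash\psi$ is not derivable from $\Gamma$ in $\FT(\Sigma)$, then there is a finite model whose algebra validates $\Sigma$, in which all members of $\Gamma$ hold and $\varphi\vdash\psi$ does not.

If $\Gamma$, $\varphi$, and $\psi$ contain $m$ constants and each of their subformulas has at most $k$ free variables, then a domain of $m+2k+1$ individuals suffices.
\end{theorem}

\begin{proof}
Let $A$ be the algebra of all formulas modulo interderivability from $\Gamma$. It is a reflexive algebra with a preconditional, and it validates $\Sigma$. We write formulas for their classes. Let $D$ consist of the $m$ constants and $2k+1$ variables, including those free in $\varphi$ or $\psi$. An \emph{instance} is the result of substituting members of $D$ for the free variables of a subformula of $\Gamma$, $\varphi$, or $\psi$. Let $B$ consist of $\bot$, $\top$, the instances, and $\chi\wedge\theta$ for each instance $\chi\to\theta$, together with their negations if (DN) is in $\Sigma$. Then $B$ is finite, and each member is represented by a formula with at most $k$ free variables. Construct $X$, $Y$, $L$, and $e$ for this $B$, choosing $T$ and the seeds as in the proof of Theorem \ref{FEP}. Then $L$ is finite and validates $\Sigma$.

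Say that a set $S$ of variables \emph{supports} a filter (resp.~ideal) if each of its members lies above (resp.~below) a member represented by a formula whose free variables are in $S$. We claim that every member of $X\cup Y$ has a support of size at most $k$. This is clear for $\up b$, $b^*$, and $\dn b$. Fix $S$. It supports $\mathbf 0$ and $\mathbf 1$, and being supported by $S$ is clearly preserved by $\wedge$, $\vee$, and $\Diamond_i$ on filters, by $\Box_i$ on ideals, and by $\neg$ in either direction. For $\bd_i$, suppose $S$ supports $F$ and $\theta\in\bd_iF$. Then $\chi\vdash\Box_i\theta$ for some $\chi\in F$ with free variables in $S$. For $z\notin S$, we obtain
\[\chi\vdash\forall z\Box_i\theta\vdash\Box_i\forall z\theta.\]
Repeating this for each free variable of $\theta$ outside $S$ gives a member of $\bd_iF$ below $\theta$ with free variables in $S$. The case of $\bb_i$ is dual, using $\Diamond_i\exists z\theta\vdash\exists z\Diamond_i\theta$. All witnesses are composed of these operations, so the claim follows.

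Next, we show that for instances $\forall z\theta$ and $\exists z\theta$,
\begin{equation}\label{Quant}
e(\forall z\theta)=\bigwedge_{d\in D}e(\theta[d/z])\qquad\mbox{and}\qquad e(\exists z\theta)=\bigvee_{d\in D}e(\theta[d/z]).
\end{equation}
In each case, one inclusion follows from the instantiation axiom. For the other, suppose that a point $x$ contains $\theta[d/z]$ for all $d\in D$. Let $S$ be a support of $x$ of size at most $k$, and choose a variable $d\in D$ that is neither in $S$ nor free in $\forall z\theta$. There is a $\chi\in x$ with free variables in $S$ such that $\chi\vdash\theta[d/z]$. Hence $\chi\vdash\forall z\theta$, so $\forall z\theta\in x$. Similarly, suppose $y\in Y$ and $e(\theta[d/z])\subseteq[y]$ for all $d\in D$. Then $\up\theta[d/z]\Vdash y$, so $\theta[d/z]\in y$, for all $d\in D$. Choosing a variable $d$ outside a small support of $y$ and not free in $\exists z\theta$, we get $\exists z\theta\in y$, so $e(\exists z\theta)\subseteq[y]$.

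Now form a model with algebra $L$ and domain $D$. Each constant in $D$ denotes itself, and a relation symbol $Q$ sends $\vec d$ to $e(Q(\vec d\,))$ if $Q(\vec d\,)$ is an instance. Everything else is interpreted arbitrarily. By induction, using Propositions \ref{Rep} and \ref{CondPres} and (\ref{Quant}), the value of a subformula under an assignment is the image under $e$ of the corresponding instance. Since $e$ preserves order, the members of $\Gamma$ hold. Since $e$ reflects order on $B$, the sequent $\varphi\vdash\psi$ fails under an assignment sending each variable in $D$ to itself.
\end{proof}

\begin{corollary}\label{Dec}
There is an algorithm that decides, given $I$, a finite tame $\Sigma$, a finite $\Gamma$, and a first-order sequent, whether the sequent is derivable from $\Gamma$ in $\FT(\Sigma)$.
\end{corollary}

\begin{proof}
Search in parallel for a derivation and for a finite countermodel. By soundness and Theorem \ref{Main}, exactly one search succeeds.
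\end{proof}

In the same way, Theorem \ref{FEP} shows that the reflexive algebras validating a finite tame $\Sigma$ have a decidable universal theory.

\begin{remark}
The countermodels can be made relational. The representation of complete algebras in \cite[\S~5]{Holliday2024} uses pairs of elements as states, and its states and its relation $\vartriangleleft$ depend only on the lattice and $\neg$. Applying it for each $i$, we see that $L$, without $\to$, is the algebra of propositions of a finite frame with one accessibility relation for each pair $\Box_i,\Diamond_i$.
\end{remark}

Let $\mathsf O$ consist of (DN) and the sequents $\neg\Diamond_ip\vdash\Box_i\neg p$. The reflexive algebras validating $\mathsf O$ are the ortholattices with operations $\Box_i$ preserving finite meets and satisfying $\Box_ia\leq a$, where $\Diamond_i=\neg\Box_i\neg$. In these, (W$_i$) is equivalent to $\neg p\wedge\Diamond_ip\vdash\bot$. With one modality, adding this law gives the epistemic orthologic $\mathsf{EO}$ of \cite{HM}.

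\begin{corollary}
$\mathsf{EO}$ has the finite model property and is decidable. The same holds for its quantified version with the Barcan axioms, and for the extension of either by finitely many existential Sahlqvist sequents.
\end{corollary}

For another example, let $\mathsf C$ extend $\mathsf O$ by
\[\Diamond_i\Diamond_ip\vdash\Diamond_ip,\qquad p\vdash\Box_i\Diamond_ip,\qquad\Diamond_i\Diamond_jp\vdash\Diamond_j\Diamond_ip\qquad(i,j\in I).\]
Its algebras are the non-distributive counterparts of diagonal-free cylindric algebras.

\begin{corollary}
For each $n$, the ortholattices with $n$ commuting $\mathsf{S5}$ modalities have the finite embeddability property and a decidable universal theory.
\end{corollary}

\section{Limits}\label{Limits}

In this section, the language is propositional and does not contain $\to$.

\subsection{The hypotheses}

Parts (i) and (ii) of the next result restate classical facts, and we include them for comparison.

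\begin{proposition}
Derivability without assumptions is undecidable in each of the following:
\begin{enumerate}
\item the extension of some $\FT(\Sigma)$, with $\Sigma$ finite and tame, by the distributive law;
\item the logic obtained from some $\FT(\Sigma)$, with $\Sigma$ finite and analytic, by omitting the axioms $\Box_i\varphi\vdash\varphi\vdash\Diamond_i\varphi$;
\item the extension of $\FT(\mathsf O)$ by some finite set of Sahlqvist axioms $p\vdash\mu p$, where each $\mu$ is a string of boxes and diamonds.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take $\mathsf C$ with three indices. Its distributive algebras are the three-dimensional diagonal-free cylindric algebras, whose equational theory is undecidable \cite{Maddux}.

For (ii), let $M$ be a finitely presented monoid on generators $I$ with unsolvable word problem \cite{Post}. For each defining relation $u=v$, put $\Diamond_up\vdash\Diamond_vp$ and its converse into $\Sigma$. If $w=w'$ in $M$, then $\Diamond_wp\vdash\Diamond_{w'}p$ is derivable. Otherwise it fails at $p=\{1\}$ in the Boolean algebra $\wp(M)$ with $\Diamond_iU=iU$ and $\Box_i=\neg\Diamond_i\neg$, which validates $\Sigma$.

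For (iii), there is a finitely presented right-orderable, and hence left-orderable, group $G$ with unsolvable word problem \cite{BGGS,BG}. Present it as a monoid on generators $I$ with finitely many relations $r=1$. For a word $w$, let $\mu_w$ be the string obtained by replacing each letter $i$ with $\Box_i\Diamond_i$. For each relator $r$, add $p\vdash\mu_rp$ and $\mu_rp\vdash p$. Over $\mathsf O$, the latter is equivalent to $p\vdash\mu_r'p$, where $\mu'_r$ has boxes and diamonds interchanged, so the axioms have the required form. If $w=1$ in $G$, then $p$ and $\mu_wp$ are interderivable.

For the converse, give $G$ a left-invariant linear order. Place this chain beside a reversed copy $\{\neg a\mid a\in G\}$, and add a bottom and a top. The result is an ortholattice. For $a\in G$, let
\[\Diamond_ia=\max(a,ia),\qquad\Box_ia=\min(a,ia),\qquad\Diamond_i\neg a=\neg\Box_ia,\qquad\Box_i\neg a=\neg\Diamond_ia,\]
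and let both operations fix the bounds. They are lattice automorphisms, and we obtain a reflexive algebra validating $\mathsf O$. By considering the cases $a\leq ia$ and $ia\leq a$, we find that $\Box_i\Diamond_ia=\Diamond_i\Box_ia=ia$. So $\mu_w$ sends $a$ to $wa$ and $\neg a$ to $\neg(wa)$. Thus the added axioms are valid, and $\mu_w$ is the identity only if $w=1$ in $G$.
\end{proof}

\subsection{A lower bound}

The appeal to Higman's lemma reflects the real difficulty of the problem, even when $\Sigma=\varnothing$.

We present a \emph{lossy channel system} over the alphabet $I$ as a finite set of instructions with a successor relation $\prec$, an initial instruction $\tau_0$, and a final instruction $\tau_f$. Each instruction $\tau$ writes a word $a_\tau$ at the left end of the channel and reads a word $b_\tau$ at the right end, where $a_\tau b_\tau$ has length at most one. For $K\subseteq I^*$, let $\dn K$ be the set of subwords of members of $K$. The possible channel contents after each instruction form the least family of subword-closed sets $R_\tau$ such that $\lambda\in R_{\tau_0}$ and
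\begin{equation}\label{Step}
\mbox{if $\sigma\prec\tau$ and $wb_\tau\in\dn(a_\tau R_\sigma)$, then $w\in R_\tau$.}
\end{equation}
The problem whether $R_{\tau_f}\neq\varnothing$ is complete for the hyper-Ackermannian class $\mathbf F_{\omega^\omega}$, and in particular it is not multiply recursive \cite{CS,Schmitz}. By inserting idle instructions, we may assume that if $\sigma\prec\tau$, then $\sigma\neq\tau$ and one of $b_\sigma$, $a_\tau$ is empty.

\begin{theorem}
Derivability from finitely many assumptions in $\FT(\varnothing)$, with $I$ part of the input, is $\mathbf F_{\omega^\omega}$-hard.
\end{theorem}

\begin{proof}
Take propositional variables $p_\tau,q_\tau,g_\tau,h_\tau$. Let $\Gamma$ consist of $p_{\tau_0}\vdash q_{\tau_0}$ and
\begin{align}
&g_\tau\vdash q_\tau,\quad g_\tau\vdash\Box_ig_\tau,\quad p_\tau\vdash h_\tau,\quad h_\tau\vdash\Box_ih_\tau&&\mbox{for all $\tau$ and $i$,}\label{Guards}\\
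&p_\tau\vdash\Box_{a_\tau}p_\sigma\vee g_\sigma,\quad\Box_{b_\tau}q_\sigma\wedge h_\tau\vdash q_\tau&&\mbox{for all }\sigma\prec\tau.\label{Moves}
\end{align}
We claim that $p_{\tau_f}\vdash q_{\tau_f}$ is derivable from $\Gamma$ iff $R_{\tau_f}\neq\varnothing$.

From right to left, consider the sets $\{w\mid p_\tau\vdash\Box_wq_\tau\mbox{ is derivable}\}$. They are subword-closed by reflexivity, and the one for $\tau_0$ contains $\lambda$, so it suffices to show that they satisfy (\ref{Step}). Suppose $\sigma\prec\tau$, $p_\sigma\vdash\Box_uq_\sigma$, and $wb_\tau$ is a subword of $a_\tau u$. By (\ref{Guards}), $g_\sigma\vdash\Box_vq_\sigma$ and $p_\tau\vdash\Box_vh_\tau$ for all $v$. By the first sequent in (\ref{Moves}), $p_\tau\vdash\Box_{a_\tau u}q_\sigma$. Hence $p_\tau\vdash\Box_w(\Box_{b_\tau}q_\sigma\wedge h_\tau)\vdash\Box_wq_\tau$.

From left to right, we build a model of $\Gamma$. The \emph{left labels} $\ell$ are the $p_\tau$, the $g_\tau$, and new symbols $z_{\sigma\tau}$ for $\sigma\prec\tau$. The \emph{right labels} $r$ are the $q_\tau$ and $h_\tau$. Define subword-closed sets by
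\begin{align*}
C(p_\tau,q_\tau)&=R_\tau,&C(p_\tau,q_\sigma)&=\dn(a_\tau R_\sigma)\quad\mbox{for }\sigma\prec\tau,\\
C(p_\tau,h_\tau)=C(g_\tau,q_\tau)&=I^*,&C(z_{\sigma\tau},r)&=\dn(a_\tau C(p_\sigma,r)),
\end{align*}
with $C(\ell,r)=\varnothing$ in all other cases. Let $[u,r]=\{(\ell,w)\mid wu\in C(\ell,r)\}$, and take the lattice of all intersections of these sets. Let $\Box_iU=\{(\ell,w)\mid(\ell,wi)\in U\}$. This operation preserves intersections, and $\Box_i[u,r]=[iu,r]\subseteq[u,r]$. Let $\Diamond_i$ be the identity, and let $\neg$ send the bottom to the top and everything else to the bottom. This gives a reflexive algebra. Let $V(r)=[\lambda,r]$, and let $V(\ell)$ be the least member of the lattice containing $(\ell,\lambda)$. Then $V(\ell)\subseteq V(r)$ iff $\lambda\in C(\ell,r)$.

The sequent $p_{\tau_0}\vdash q_{\tau_0}$ holds. So do those in (\ref{Guards}), since each $C(g_\tau,r)$ and each $C(\ell,h_\tau)$ is $\varnothing$ or $I^*$. For the first sequent in (\ref{Moves}), we have $(z_{\sigma\tau},a_\tau)\in V(p_\sigma)$, so $(z_{\sigma\tau},\lambda)\in\Box_{a_\tau}V(p_\sigma)$. If $[u,r]$ contains both $(z_{\sigma\tau},\lambda)$ and $(g_\sigma,\lambda)$, then $r=q_\sigma$ and $u\in\dn(a_\tau R_\sigma)$, so it contains $(p_\tau,\lambda)$. For the second, suppose $wb_\tau\in C(\ell,q_\sigma)$ and $w\in C(\ell,h_\tau)$. We need $w\in C(\ell,q_\tau)$. Now $\ell$ is $p_\tau$ or some $z_{\tau\rho}$. If $\ell=p_\tau$, or if $\ell=z_{\tau\rho}$ with $a_\rho$ empty, the conclusion is (\ref{Step}). Otherwise $b_\tau$ is empty, so $C(p_\tau,q_\sigma)\subseteq C(p_\tau,q_\tau)$ by (\ref{Step}), and hence $C(\ell,q_\sigma)\subseteq C(\ell,q_\tau)$.

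Thus $\Gamma$ holds under $V$. If $p_{\tau_f}\vdash q_{\tau_f}$ is derivable, it follows that $\lambda\in R_{\tau_f}$.
\end{proof}

\section{Conclusion}\label{Conclusion}

For reflexive modalities over fundamental logic or orthologic, we have obtained the finite model property and decidability from the form of the axioms alone, in a language with conditionals and quantifiers. Several questions remain. The algorithm of Corollary \ref{Dec} is a blind search, and we have not proved an upper bound matching the lower bound of \S~\ref{Limits}. The complexity of particular systems such as $\mathsf{EO}$ may be far lower. Our theorem says nothing about individual non-reflexive logics, such as logics of belief. Nor does it cover $\Box p\wedge\Diamond q\vdash\Diamond(p\wedge q)$, which is not an existential Sahlqvist sequent. The natural witness for that axiom is a meet of two points, whereas Theorem \ref{Finite} depends on generating points only by weakening. It would be interesting to know how much interaction between conjunction and the modalities is compatible with a general decidability theorem.

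\end{document}
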